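\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\define}[1]{{\bf\boldmath #1}}
\newcommand{\maps}{\colon}
\newcommand{\FinCorel}{\mathrm{FinCorel}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\ExFrob}{\mathrm{ExFrob}}
\newcommand{\Circ}{\mathrm{Circ}}
\newcommand{\LagRel}{\mathrm{LagRel}}
\newcommand{\BondGraph}{\mathrm{BondGraph}}

\title{Corelations, Circuits, and Bond Graphs:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coya's thesis on circuits, bond graphs and signal-flow diagrams rests on the theorem that finite corelations form the prop for extraspecial commutative Frobenius monoids. We give a short, self-contained proof of this theorem. It consists of one induction, which has only one nontrivial case, followed by one cancellation. The same induction presents the prop of labelled circuits and so yields the black-boxing theorems of the thesis. The thesis ends by asserting that two behaviors of a bond graph are related by a natural transformation. That assertion is false: no such transformation exists, over any field. We give the counterexample and prove a corrected version.
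\end{abstract}

\section{Introduction}

Seen from outside, a tangle of ideal wires has only one feature: which of its terminals are joined to which. This information is a partition of the terminals, also called a ``corelation.'' Tangles can be plugged together and set side by side, so corelations are the morphisms of a ``prop'' in the sense of Mac Lane \cite{Ma}. It is natural to ask for a complete list of moves that relate any two tangles with the same partition. Coya's thesis \cite{C} builds its account of networks on the following answer, obtained with Fong \cite{CF}.

\medskip
\noindent\textbf{Main theorem} (\cite[Thm.\ 3.1.1]{C})\textbf{.} \emph{The prop $\FinCorel$ of finite corelations is the prop for extraspecial commutative Frobenius monoids.}
\medskip

Several proofs are known. Coya and Fong use a coequalizer of props, while Zanasi \cite{Za} and Fong and Zanasi \cite{FZ} use pushouts of props. These arguments all start from a presentation of cospans of finite sets, and that presentation contains most of the difficulty. Lack \cite{La} obtained it from a distributive law between props, and Rosebrugh, Sabadini and Walters \cite{RSW} proved a version for labelled graphs. Do\v{s}en and Petri\'c \cite{DP} proved the main theorem earlier by passing to an auxiliary syntax with its own normal form. For the closely related partition category, Comes \cite{Co} appeals to the presentation of two-dimensional cobordisms, and East \cite{Ea} to general results on presenting tensor categories. Recent work such as \cite{Ka} takes both the cospan and the corelation presentation from this literature.

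Our proof is closest to Lack's. The normal form we use, multiplications followed by comultiplications, is his. The two identities that produce it are the familiar moves behind the ``spider theorem'' (see \cite{Ki}). The saving lies in how little we need to prove about this normal form. A natural plan is to turn each cospan into a Frobenius expression and then verify that this respects pushouts; see \cite[Prop.\ 3.8]{FS}. We use only the functor in the opposite direction, which exists for free. It then suffices to show that \emph{some} normal form survives precomposition with a single generator. We need no pushouts, distributive laws, colimits of props, or analysis of connected diagrams.

The thesis has a second headline claim, its closing Theorem 5.4.4, which also appears in \cite{C2}. It says that the effort--flow behavior of bond graphs is related to their potential--current behavior by a natural transformation. We cannot prove this claim, because it is false. We know of no earlier notice of the error. We refute the claim and prove what can be saved.

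\subsection{Plan of the paper}

In Section \ref{sec:props} we fix notation. In Section \ref{sec:main} we prove the main theorem; these two sections depend on nothing else. In Section \ref{sec:circuits} we reuse Lemma \ref{lem:form} to present the prop of circuits and recover black-boxing. In Section \ref{sec:bond} we give the counterexample for bond graphs, Theorem \ref{thm:no}, and the corrected statement, Theorem \ref{thm:yes}.

\section{Corelations and props}\label{sec:props}

A \define{prop} is a strict symmetric monoidal category whose objects are the natural numbers, tensored by addition. We write $1_r$ for the identity on $r$, abbreviate $1_1$ to $1$, and write $B\maps 2\to2$ for the braiding. We also write $n$ for the set $\{1,\dots,n\}$.

\begin{definition}
A \define{corelation} $m\to n$ is a partition of $m+n$. To compose corelations $m\to n$ and $n\to p$, take the equivalence relation they generate on $m+n+p$ and restrict it to $m+p$. With disjoint union as tensor product, corelations form the prop \define{$\FinCorel$}.
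\end{definition}

\begin{definition}
Let \define{$\Frob$} be the prop presented by a commutative monoid $(\mu\maps2\to1,\ \iota\maps0\to1)$ and a cocommutative comonoid $(\delta\maps1\to2,\ \epsilon\maps1\to0)$, subject to the \define{Frobenius} and \define{special} laws
\[
(1\otimes\mu)(\delta\otimes1)=\delta\mu=(\mu\otimes1)(1\otimes\delta),\qquad \mu\delta=1 .
\]
Let \define{$\ExFrob$} be the prop obtained by adding the \define{extra} law $\epsilon\iota=1_0$.
\end{definition}

By construction, a strict symmetric monoidal functor out of $\ExFrob$ is the same thing as an extraspecial commutative Frobenius monoid in its target. Naturality can be checked on generators, so monoidal natural transformations between such functors are the morphisms of Frobenius monoids. The main theorem therefore says that $\ExFrob\cong\FinCorel$.

The monoid lets us multiply along the fibers of a function. Put $\mu_0=\iota$ and $\mu_{r+1}=\mu(\mu_r\otimes1)$. For a function $f\maps m\to p$ whose fibers have sizes $r_1,\dots,r_p$, define
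\[
f_*=(\mu_{r_1}\otimes\cdots\otimes\mu_{r_p})\,\pi\ \maps\ m\to p ,
\]
where $\pi$ is a permutation that sorts the inputs by their value under $f$. By commutativity the choice of $\pi$ does not matter. Define $f^*\maps p\to m$ as the mirror image, using $\delta$, $\epsilon$ and $\pi^{-1}$. Then
\begin{equation}\label{eq:fun}
(hf)_*=h_*f_*,\quad (f+h)_*=f_*\otimes h_*,\quad (hf)^*=f^*h^*,\quad (f+h)^*=f^*\otimes h^* .
\end{equation}
The first equation is the generalized associative and commutative law: on both sides, output $j$ is the product of the inputs in $(hf)^{-1}(j)$. The second is immediate, and the other two are dual. If $f$ is a bijection, then $f_*$ is the corresponding permutation and $f^*$ is its inverse.

\section{$\FinCorel$ as a prop}\label{sec:main}

Say that a morphism has \define{cospan form} if it equals $g^*f_*$ for some functions $f\maps m\to p$ and $g\maps n\to p$. By \eqref{eq:fun}, such morphisms are closed under tensoring, under precomposition with any $h_*$, and under postcomposition with any $h^*$. In particular we may freely permute their inputs and outputs.

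\begin{lemma}\label{lem:form}
Every morphism of $\Frob$, and hence of $\ExFrob$, has cospan form.
\end{lemma}

\begin{proof}
Every morphism is a composite of permutations and morphisms $x\otimes1_r$ with $x$ a generator. Identities have cospan form. So it suffices to show that if $t=g^*f_*$, then $t(x\otimes1_r)$ has cospan form.

If $x$ is $\mu$ or $\iota$, then $x\otimes1_r$ is some $h_*$. If $x=\epsilon$, then $t(\epsilon\otimes1_r)=\epsilon\otimes t$, and $\epsilon=h^*$ for $h\maps0\to1$.

If $x=\delta$, it suffices to treat $f_*(\delta\otimes1_r)$. Up to permutations, $f_*$ is a tensor product of morphisms $\mu_s$. The factors that do not meet $\delta$ have cospan form and can be set aside. The two outputs of $\delta$ enter either one factor or two. After permuting the inputs and outputs, what remains is accordingly
\[
\mu_{2+a}(\delta\otimes1_a)\qquad\text{or}\qquad(\mu_{a+1}\otimes\mu_{1+b})(1_a\otimes\delta\otimes1_b).
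\]
The first is $\mu_{1+a}(\mu\delta\otimes1_a)=\mu_{1+a}$ by the special law. For the second, the Frobenius law gives
\[
(\mu\otimes\mu)(1\otimes\delta\otimes1)=(1\otimes\mu)(\delta\mu\otimes1)=\delta\mu(\mu\otimes1).
\]
Precomposing with $\mu_a\otimes1\otimes\mu_b$ shows that the second is $\delta\mu_{a+1+b}$. Both results have cospan form.
\end{proof}

\begin{theorem}\label{thm:main}
There is an isomorphism of props $\Phi\maps\ExFrob\to\FinCorel$ that sends each generator to the partition with one block.
\end{theorem}

\begin{proof}
The one-block partitions obey the extra law, because there is only one corelation $0\to0$. They obey each of the other laws, because both sides are again the one-block partition. So $\Phi$ exists. It sends $f_*$ to the corelation joining each $a$ to $f(a)$, and $g^*$ to the mirror image of the corelation for $g$. Hence $\Phi(g^*f_*)$ is the partition of $m+n$ into the nonempty fibers of $[f,g]\maps m+n\to p$.

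Fix a partition $Q$ of $m+n$. Numbering its $q$ blocks gives a surjection $[f_0,g_0]\maps m+n\to q$, and $t_Q=g_0^*(f_0)_*$ satisfies $\Phi(t_Q)=Q$.

Now suppose $\Phi(t)=Q$, and write $t=g^*f_*$ by Lemma \ref{lem:form}. The nonempty fibers of $[f,g]$ are the blocks of $Q$, so $f=uf_0$ and $g=ug_0$ for an injection $u\maps q\to p$. For a suitable permutation $\pi$ we have $u_*=\pi(1_q\otimes\iota^{\otimes(p-q)})$ and $u^*=(1_q\otimes\epsilon^{\otimes(p-q)})\pi^{-1}$. The extra law gives $u^*u_*=1_q$, so
\[
t=g_0^*\,u^*u_*\,(f_0)_*=t_Q .
\]
Thus every corelation has exactly one preimage.
\end{proof}

This completes the proof of the main theorem. From now on we also write $\mu,\iota,\delta,\epsilon$ for the four one-block corelations.

\section{Circuits and black-boxing}\label{sec:circuits}

The thesis takes its presentation of circuits from Rosebrugh, Sabadini and Walters \cite{RSW}. We now derive that presentation from Lemma \ref{lem:form}, and then black-box circuits as in \cite{BCR,BF,C}.

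\begin{definition}
Given a set $L$, an \define{$L$-circuit} $m\to n$ is a finite directed graph with edges labelled in $L$, together with functions from $m$ and from $n$ to its set of nodes. Isomorphism classes of $L$-circuits form a prop \define{$\Circ_L$}, in which composition glues outputs to inputs.
\end{definition}

\begin{proposition}\label{prop:circ}
The prop $\Circ_L$ is presented by the generators and laws of $\Frob$, together with one generator $\ell\maps1\to1$ for each $\ell\in L$ and no further laws.
\end{proposition}

\begin{proof}
Send $\mu,\iota,\delta,\epsilon$ to circuits with one node and no edges. Send $\ell$ to a single edge labelled $\ell$ from the input node to the output node. The laws hold, since both sides of each have one node and no edges. We show that the resulting morphism of props is bijective.

Put $\hat\ell=(1\otimes\ell)\delta\iota\maps0\to2$. The Frobenius, unit and counit laws give $\ell=(\epsilon\mu\otimes1)(1\otimes\hat\ell)$. Since $\hat\ell$ has no inputs, each occurrence of it can be moved to the start of a composite. So by Lemma \ref{lem:form} every morphism $m\to n$ can be written
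\[
g^*f_*(1_m\otimes\hat\ell_1\otimes\cdots\otimes\hat\ell_r),\qquad f\maps m+2r\to p,\quad g\maps n\to p .
\]
Its image has node set $p$, inputs $f|_m$, outputs $g$, and an edge labelled $\ell_a$ from $f(m+2a-1)$ to $f(m+2a)$ for each $a\le r$. These expressions therefore correspond exactly to $L$-circuits with numbered nodes and edges. Renumbering the nodes leaves the morphism unchanged, because $\pi^*\pi_*=1_p$ for a bijection $\pi$. So does renumbering the edges, by naturality of the braiding.
\end{proof}

Taking $L$ empty gives Lack's presentation of cospans. Forgetting the nodes that meet no terminal gives a morphism of props $H\maps\Circ_\emptyset\to\FinCorel$.

Fix a field $k$. Give each terminal a potential and a current $(\phi,i)\in k^2$, with symplectic form $\phi i'-\phi'i$. A \define{Lagrangian relation} $m\to n$ is a subspace of $k^{2m}\oplus k^{2n}$ of dimension $m+n$ on which the input and output forms agree. These are closed under composition of relations, and so form a prop \define{$\LagRel_k$} \cite{BF}. The same holds for their translates together with the empty relation \cite{BCR}.

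\begin{corollary}\label{cor:box}
There is a unique morphism of props $K\maps\FinCorel\to\LagRel_k$ that sends each of $\mu,\iota,\delta,\epsilon$ to the relation
\[
\text{all potentials are equal, and total current in equals total current out.}
\]
For any choice of a Lagrangian relation $1\to1$ for each $\ell\in L$, there is a unique morphism of props $\blacksquare\maps\Circ_L\to\LagRel_k$ that extends this choice and equals $KH$ on circuits without edges. The same is true with affine Lagrangian relations as the target.
\end{corollary}

\begin{proof}
For $a$ inputs and $b$ outputs with $a+b>0$, the displayed relation has dimension $a+b$ and the two forms agree on it. The extra law holds because there is only one linear relation $0\to0$. In every other law, both sides are again the displayed relation. Now apply Theorem \ref{thm:main} and Proposition \ref{prop:circ}.
\end{proof}

Writing a corelation in cospan form shows that $K$ imposes the displayed relation on each block separately.

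\begin{example}
Take $L=k$, and let $\blacksquare(Z)$ be the map $(\phi,i)\mapsto(\phi+Zi,i)$, whose graph is Lagrangian. Signal-flow diagrams form the free prop on duplication $\Delta$, deletion $!$, addition $+$, zero $0$, their mirror images (marked $\dagger$), and scalars. Set
\[
T(\mu)=(\Delta^\dagger\otimes+)(1\otimes B\otimes1),\quad T(\iota)={!^\dagger}\otimes0,\quad T(Z)=(+\otimes1)(1\otimes Z\otimes1)(1\otimes\Delta),
\]
and let $T(\delta)$ and $T(\epsilon)$ be the mirror images of the first two. This defines a strict symmetric monoidal functor $T$ on the free prop on the generators of $\Circ_k$. For each generator $x$, the diagram $T(x)$ denotes the relation $\blacksquare(x)$. The same therefore holds for every expression, which is the commuting square of \cite[Thm.\ 4.3.3]{C}.
\end{example}

\section{Bond graphs}\label{sec:bond}

A bond graph is built from four \define{$1$-junctions} $M\maps2\to1$, $I\maps0\to1$, $D\maps1\to2$, $E\maps1\to0$ and four \define{$0$-junctions} $M',I',D',E'$ of the same shapes. The prop $\BondGraph$ of \cite{C} is the free prop on these eight generators, modulo certain equations satisfied by both of the following behaviors. Our arguments do not depend on which equations these are.

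The \define{effort--flow behavior} $F$ gives each bond an effort and a flow $(v,j)\in k^2$. At a $1$-junction all flows are equal, and the input efforts have the same sum as the output efforts. At a $0$-junction the roles of effort and flow are exchanged.

The \define{potential--current behavior} is $P=KG$. Here $G$ replaces each bond by two wires and each junction by a corelation:
\[
G(M)=1\otimes\epsilon\mu\otimes1,\quad G(I)=\delta\iota,\quad G(M')=(\mu\otimes\mu)(1\otimes B\otimes1),\quad G(I')=\iota\otimes\iota,
\]
with the mirror images for $D,E,D',E'$. In \cite{C} the functors $F$ and $P$ are written $i'F$ and $KiG$.

To compare them, consider the relation from $k^2$ to $k^4$ given by
\[
\alpha_1=\{(v,j;\ \phi_1,i_1,\phi_2,i_2):\ v=\phi_1-\phi_2,\ j=i_1=-i_2\},
\]
and put $\alpha_n=\alpha_1^{\oplus n}$. The thesis takes $v=\phi_2-\phi_1$, which makes $\alpha_1$ Lagrangian only in characteristic $2$. Nothing below depends on this sign. Theorem 5.4.4 of \cite{C} asserts that $\alpha$ is a natural transformation $F\Rightarrow P$.

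\subsection{A counterexample}

\begin{theorem}\label{thm:no}
Over any field, there is no natural transformation $F\Rightarrow P$ or $P\Rightarrow F$ whose components are linear relations.
\end{theorem}

\begin{proof}
Consider the bond graphs $f=DI'$ and $g=I'\otimes I'$ from $0$ to $2$. Both $F(f)$ and $F(g)$ say that the two flows vanish and the two efforts are arbitrary, so $F(f)=F(g)$.

On the other hand, $G(f)=\{\{1\},\{2,3\},\{4\}\}$, while $G(g)$ is the discrete partition. So $P(f)$ forces $\phi_2=\phi_3$, and $P(g)$ does not.

Suppose $\beta\maps F\Rightarrow P$ is natural. The only linear relation $0\to0$ is the identity, so
\[
P(f)=P(f)\beta_0=\beta_2F(f)=\beta_2F(g)=P(g)\beta_0=P(g),
\]
a contradiction. The mirror images of $f$ and $g$ rule out $P\Rightarrow F$ in the same way.
\end{proof}

The proof in \cite{C} needs the identity $P(x)\alpha_m=\alpha_n\alpha_n^\dagger P(x)\alpha_m$ for every generator $x\maps m\to n$, where $\dagger$ is the converse relation. It checks this for $M$ and treats the other generators as similar. The identity fails for $D$ and $D'$. On the right side the two potentials of one output bond can be shifted by a common constant while the other bond is held fixed. On the left side the two output bonds share a node.

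\subsection{A corrected comparison}

The relation $\tau=\alpha_1\alpha_1^\dagger$ is an ideal \define{isolating transformer}. It requires the two currents on a bond to be opposite, transmits them unchanged, and lets the two potentials shift by a common constant. Inserting such transformers to make pairs of terminals behave as ports is classical in network theory. The distinction between terminals and ports is stressed by Willems \cite{W}, and bond graphs are compared with circuit graphs by Perelson and Oster \cite{PO}.

Let $P^\tau$ be the strict symmetric monoidal functor on the \emph{free} prop on the eight junctions with
\[
P^\tau(D)=(\tau\oplus1)P(D),\qquad P^\tau(D')=(\tau\oplus1)P(D'),
\]
and $P^\tau=P$ on the other six. Here $1$ is the identity on one bond. In words, we isolate one branch wherever a bond splits.

\begin{theorem}\label{thm:yes}
Let $f\maps m\to n$ be a morphism of the free prop on the eight junctions.
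\begin{enumerate}
\item We have $P^\tau(f)\alpha_m=\alpha_nF(f)$, so $\alpha\maps F\Rightarrow P^\tau$ is a monoidal natural transformation. In particular, $P(f)\alpha_m=\alpha_nF(f)$ whenever $f$ contains neither $D$ nor $D'$.
\item If the string diagram of $f$ has no cycles as an undirected graph, then $\alpha_n^\dagger P(f)\alpha_m=F(f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use two facts about a generator $x\maps m\to n$.
\begin{itemize}
\item[(a)] $P(x)$ conserves total current, and is stable under adding one constant to all potentials.
\item[(b)] $\alpha_n^\dagger P(x)\alpha_m=F(x)$.
\end{itemize}
Fact (a) follows from the description of $K$. For (b), suppose that each bond carries opposite currents. The wiring $G(M)$ puts its inputs in series, so efforts add and flows agree. The wiring $G(M')$ puts them in parallel, so efforts agree and flows add. The wirings $G(I)$ and $G(I')$ force $v=0$ and $j=0$, respectively. In each case every solution $(v,j)$ lifts: the flows determine the currents, and the efforts determine the potentials once one potential is chosen. The other four generators are mirror images.

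\emph{Part 1.} The equation holds for permutations and is preserved by composing and tensoring. So we may take $f$ to be a generator $x$. For $n=0$ it is (b).

For $n\ge1$, put $R=P^\tau(x)\alpha_m$. Every output of $R$ but the last passes through a transformer. The inputs and these outputs carry opposite currents, so by (a) the last output does too. We may also add a constant to all potentials at the junction and undo the change in the transformer, if there is one. This shifts the last output alone. Hence following the last output by $\tau$ does not change $R$, and (b) gives
\[
R=\tau^{\oplus n}P(x)\alpha_m=\alpha_n\alpha_n^\dagger P(x)\alpha_m=\alpha_nF(x).
\]

\emph{Part 2.} Each of $P(f)$ and $F(f)$ consists of the boundary values of assignments to all the bonds that satisfy the equations at every junction.

Take such an assignment for $P$ with opposite currents on every external bond. Cutting an internal bond splits its component in two. Summing the current law over the junctions on one side shows that this bond also carries opposite currents. So every bond has an effort and a flow, and by (b) they solve the equations for $F$.

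Conversely, take a solution for $F$, and use (b) to lift it at each junction separately. A bond that meets no junction can be lifted arbitrarily. The two lifts on an internal bond differ by a common shift of the two potentials. Choose a root in each component and work outward, using (a) to shift the lift at each junction until it agrees with that of its parent. Since there are no cycles, this gives a solution for $P$.
\end{proof}

Both parts are weaker than the claim in the thesis, as they must be. The functor $P^\tau$ does not descend to $\BondGraph$, since it sends the two sides of the counit law $(1\otimes E)D=1$ to $\tau$ and to the identity. Part 2 fails for the cycle $MD'$: the corelation $G(MD')$ joins all four terminals and so forces zero effort, while $F(MD')$ allows any input effort.

\end{document}
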